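\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\title{\textbf{Composition Factors of the Polynomial Representation of DAHA for All Parameters and in All Characteristics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the polynomial representation of the DAHA of type $GL_n$ over an algebraically closed field of characteristic $p\ge0$. We classify its composition factors for all values of the parameters $q,t$. If $q$ is not a root of unity, we find the whole submodule lattice. Either $V$ is simple, or there is a minimal relation $t^\ell q^r=1$ with $\ell,r\ge1$, and $V$ is multiplicity free with one factor for each partition of $n$ into parts $1,\ell,\ell p,\ell p^2,\dots$. The case $p=0$ is Kasatani's conjecture, proved by Enomoto and Etingof--Stoica. If $q$ is a root of unity, $V$ is a family of finite-dimensional modules, and we label the composition factors of every member by tuples of regular partitions with empty core.
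\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The polynomial representation}
Let $k$ be an algebraically closed field of characteristic $p\ge0$. Cherednik's double affine Hecke algebra (DAHA) $\mc H_n$ of type $GL_n$ depends on $q,t\in k^\times$ and acts on $V=k[x_1^{\pm1},\dots,x_n^{\pm1}]$; see \cite{Ch}. This module is simple for generic parameters. We study how it breaks up at special ones.

\paragraph{The Kasatani conjecture}
Suppose that $p=0$, that $q$ has infinite order, and that $t^\ell q^r=1$ is a minimal relation with $2\le\ell\le n$ and $r\ge1$. Kasatani \cite{Kasa} defined a chain of submodules with $\fl{n/\ell}+1$ steps by vanishing conditions on ``wheels'', and conjectured that all steps are simple. Enomoto \cite{En} proved this when $\gcd(\ell,r)=1$ and $\ell\ne2$. He transferred the problem to the $v$-Schur algebra and computed one row of its graded decomposition matrix in the Fock space. Etingof and Stoica \cite{ES} then proved the full conjecture. Both proofs pass through the rational Cherednik algebra over $\bb C$, and cover neither roots of unity nor positive characteristic.

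\paragraph{Roots of unity}
When $q$ is a root of unity, the simple modules of DAHA have been classified in rank one \cite{Ch}, and for $q=1$ with $t$ generic \cite{Ob}. For $q$ of large order, Varagnolo and Vasserot \cite{VV} related DAHA modules to sheaves on a deformed Hilbert scheme, following the treatment of the rational case in large characteristic in \cite{BFG}. To our knowledge, the composition factors of $V$ have not been determined for general $n$ and arbitrary roots of unity.

\paragraph{Main results}
We remove all hypotheses on $q$, $t$ and $p$.
\begin{itemize}
\item If $q$ has infinite order, Theorem \ref{A} lists all submodules of $V$. Each is determined by its zero set. In characteristic $p$ there are new wheels, of lengths $\ell p,\ell p^2,\dots$, and Kasatani's chain is a composition series exactly when $p=0$ or $p\ell>n$.
\item If $q$ has finite order, $V$ has infinite length. Theorem \ref{B} classifies all its simple subquotients, each of which occurs infinitely often, and all its maximal submodules. We do not determine the full submodule lattice in this case; see Remark \ref{open}.
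\end{itemize}

The proofs use neither degenerations of DAHA nor the results of \cite{En,ES}. They have four ingredients.
\begin{quote}
(1) \textbf{Specialized wheel ideals.} We deform $(q,t)$ over a discrete valuation ring until a prescribed long wheel becomes minimal, and reduce its ideal.

(2) \textbf{Twisted traces.} For $q$ of infinite order, the character of a subquotient is a twisted trace on an enveloping algebra. A dimension count shows that a small family of weights detects every subquotient.

(3) \textbf{Dehomogenization.} For $q$ of finite order, Knop's map from Macdonald polynomials to interpolation polynomials permutes the fibres of $V$. It moves the most singular fibre to a graded module, where lowest weights give an upper bound for the number of factors.

(4) \textbf{Wheel characters.} The characters of the wheel modules are traces of powers of a matrix. Their algebraic independence gives the matching lower bound.
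\end{quote}

\section{DAHA and the Wheel Condition}
\setcounter{subsection}{-1}
\subsection{Notations for periodic words}

Put $\Gamma=\langle q,t\rangle\subset k^\times$ and $\Lambda=\{(a,c)\in\bb Z^2\mid t^aq^c=1\}$.

We regard $z\in(k^\times)^n$ as a \emph{word} $(z_i)_{i\in\bb Z}$ with $z_{i+n}=q^{-1}z_i$. A class of indices modulo $n$ is a \emph{strand}. An \emph{edge} is a pair $(i,j)$ with $z_j=tz_i$, identified with $(i+n,j+n)$. It is \emph{forward} if $i<j$ and \emph{backward} if $i>j$. A \emph{wheel} of length $a$ and width $R$ is a sequence
\[
i_1<\dots<i_a<i_{a+1}=i_1+Rn
\]
such that $i_1,\dots,i_a$ lie on distinct strands and every $(i_j,i_{j+1})$ is an edge. Its existence forces $(a,R)\in\Lambda$.

We sometimes place the letters in order on the real line, with $z_{i+n}$ one unit to the right of $z_i$, and read $z_1,\dots,z_n$ in $[0,1)$. A \emph{motion} moves each strand at a constant speed, starting from generic places. It changes the word by a finite sequence of shifts $(z_i)\mapsto(z_{i\pm1})$ and transpositions $s_i$ $(1\le i<n)$. In $s_i$ we say that $z_i$ \emph{overtakes} $z_{i+1}$. Displacing the strands by $\lambda\in\bb Z^n$ gives the word $q^\lambda z=(q^{\lambda_j}z_j)_j$.

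\subsection{Polynomial representation}

We follow \cite{Kasa}, with $T_i$ multiplied by $t^{1/2}$. The algebra $\mc H_n$ acts on $V=V_n$ through the operators $x_j^{\pm1}$, $T_i$ and $\omega^{\pm1}$, where
\begin{equation}\label{T}
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \omega f=f(qx_n,x_1,\dots,x_{n-1}).
\end{equation}
Thus a submodule is an ideal $I$ stable under the $T_i$ and $\omega^{\pm1}$. We write $Z(I)$ for its zero set. The $T_i$ generate the finite Hecke algebra $H_n$, with $(T_i-t)(T_i+1)=0$. Put
\[
Y_i=t^{i-1}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad y_i=t^{n-1}Y_i^{-1},\qquad \Phi=x_n\omega,
\]
and $y_{i+n}=q^{-1}y_i$. The following standard relations hold over $\bb Z[q^{\pm1},t^{\pm1}]$; see \cite{Ch,BF1}. The $y_j$ commute with each other, $y_j$ commutes with $T_i$ unless $j\equiv i,i+1$, and
\begin{gather}
T_ix_iT_i=tx_{i+1},\qquad T_iy_iT_i=ty_{i+1},\qquad y_i\Phi=\Phi y_{i+1},\label{rel}\\
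\Phi T_{i+1}=T_i\Phi\quad(i\le n-2),\qquad \Phi^2T_1=T_{n-1}\Phi^2.\label{aff}
\end{gather}
Also $T_i1=t$ and $y_j1=t^{j-1}$ for $1\le j\le n$. Let $V^+=k[x_1,\dots,x_n]$, graded by degree. From \eqref{rel} and $H_n=H_{n-1}+H_{n-1}T_{n-1}H_{n-1}$ we get
\begin{equation}\label{gen}
V^+_{d+1}=H_n\Phi V_d^+=H_{n-1}\Phi V_d^++H_{n-1}T_{n-1}\Phi V_d^+ .
\end{equation}

The relations \eqref{aff} and those of $H_n$ present the extended affine Hecke algebra $\widehat H_n$. It has a basis $T_w$ indexed by periodic permutations of $\bb Z$, with $\Phi$ corresponding to $i\mapsto i-1$. The module induced from the character $T_i\mapsto t$ of $H_n$ has the basis $v_\pi=T_w\otimes1$, where $\pi=(w(1),\dots,w(n))$ runs over the increasing sequences meeting all $n$ strands. The length of $w$ is $l(\pi)=\sum_{i<j}\fl{(\pi_j-\pi_i)/n}$.

\begin{lem}\label{basis}
The natural map $\widehat H_n\otimes_{H_n}k\to V$ is bijective. Modulo basis vectors of smaller length, $v_\pi$ is a $y$-eigenvector, whose weight $\chi$ is the word with $\chi_{\pi_j}=t^{j-1}$.
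\end{lem}
\begin{proof}
The span of the $v_\pi$ with $\pi_n\le n$ is stable under the $T_i$ and $\Phi$, so its image contains $V^+$ by \eqref{gen}. Writing $\{\pi_j\}=\{i-n\lambda_i\}$, we see that this span has the same graded dimension as $V^+$. Hence it maps bijectively onto $V^+$. Now apply powers of $\Phi^{-n}$. The last claim follows from \eqref{rel}.
\end{proof}

\subsection{Weights}

For a subquotient $M$ of $V$, let $M^\chi$ be the generalized $y$-eigenspace of weight $\chi$. By Lemma \ref{basis},
\begin{equation}\label{ch}
\dim V^\chi=\#\{\pi\mid \chi_{\pi_j}=t^{j-1}\text{ for all }j\}.
\end{equation}
The intertwiners $\varphi_i=T_i(y_{i+1}-y_i)-(t-1)y_{i+1}$ satisfy
\begin{equation}\label{int}
\varphi_if(y)=(s_if)(y)\varphi_i,\qquad \varphi_i^2=(y_i-ty_{i+1})(y_{i+1}-ty_i).
\end{equation}

\begin{lem}[cf.\ Kato \cite{Kato}]\label{kato}
Let $t\ne1$. Suppose $\chi_1,\dots,\chi_n$ is cut into blocks of consecutive equal letters, of sizes $d_1,\dots,d_s$, and put $\eta_j=y_j/\chi_j-1$. The algebra generated by the $y_j$ and the $T_i$ inside the blocks has a unique simple module on which the $\eta_j$ are nilpotent. As a $k[\eta]$-module it is the coinvariant algebra of $\prod\mf S_{d_j}$, of dimension $\prod d_j!$. The same holds with $x$ in place of $y$.
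\end{lem}
\begin{proof}
On such modules the operators $(ty_i-y_{i+1})^{-1}(t-T_i)$ are defined. Together with the $\eta_j$ they generate the nil-Hecke algebra, which is the endomorphism algebra of $k[\eta]$ over its invariants.
\end{proof}

We call this module the \emph{Kato module}.

\subsection{Wheel ideals}

\begin{prop}\label{simple}
If $q$ has infinite order and no element of $\Lambda$ has two positive coordinates, then $V$ is simple.
\end{prop}
\begin{proof}
Let $I\ne V$ be a submodule and $z\in Z(I)$. The set $Z(I)$ is stable under shifts. By \eqref{T} it contains $s_iz$ unless $z_{i+1}=tz_i$.

Since $z$ has no wheel, we can order its strands so that all forward edges go up. If $\lambda\in\bb Z^n$ increases in this order, no letter $\gamma$ overtakes a letter $t\gamma$ in the motion from $z$ to $q^\lambda z$. So all these $q^\lambda z$ lie in $Z(I)$. They are Zariski dense, hence $I=0$.
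\end{proof}

Let $w_R(z)$ be the number of wheels of length $n$ and width $R$ in $z$ with $i_1,\dots,i_n\in[1,Rn]$.

\begin{lem}\label{wheel}
Let $\mc O$ be a discrete valuation ring with residue field $k$. Suppose $q,t$ have lifts $\tilde q,\tilde t\in\mc O$ whose lattice of relations is $\bb Z(n,R)$, with $R\ge1$. Then there is a graded submodule $J\subset V$ such that $V/J=Q[x_1^{\pm1}]$, where the algebra $Q=(V/J)_0$ is finite-dimensional, and its local factor at a line $k^\times z$ has dimension $w_R(z)/R$.
\end{lem}
\begin{proof}
A wheel of length $n$ and width $R$, continued periodically, is a subset of $\bb Z$ meeting each strand in one class modulo $Rn$. Such a subset has $R$ translates under $n\bb Z$. Call its class a \emph{pattern}.

For the parameters $\tilde q,\tilde t$, the words carrying a given pattern are the scalar multiples of one word with letters in $\mc O^\times$. The letters of this word are all distinct, so different patterns give different lines. Let $\tilde J\subset\mc O[x^{\pm1}]$ be the ideal of the union of these lines. It is stable under $\omega^{\pm1}$. If $z$ lies in the union, then either $z_{i+1}=\tilde tz_i$ or $s_iz$ lies in the union. Hence $\tilde J$ is stable under $T_i$, by \eqref{T}.

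The degree zero part of $\mc O[x^{\pm1}]/\tilde J$ is a lattice in the space of functions on the set of patterns. Let $J$ be the image of $\tilde J$ in $V$. Reducing the joint eigenvalues of the $x_i/x_1$ on this lattice, we find that the local factor at $k^\times z$ has dimension equal to the number of patterns carried by $z$.
\end{proof}

For the rest of this section and in \S\ref{sec3}, assume
\begin{equation}\label{res}
\Lambda=\bb Z(\ell,r),\qquad \ell,r\ge1 .
\end{equation}
Then $q$ and $t$ have infinite order.

\begin{dfn}
Put $\mc S=\{1,\ell,\ell p,\ell p^2,\dots\}$ if $p>0$, and $\mc S=\{1,\ell\}$ if $p=0$. Let $\mc P_n$ be the set of partitions of $n$ with parts in $\mc S$. We write $\mu\le\mu'$ if the parts of $\mu$ can be grouped so as to sum to the parts of $\mu'$. Let $Z_\mu$ be the set of words which contain, on disjoint sets of strands, one wheel of length $\mu_j$ for each part $\mu_j>1$.
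\end{dfn}

For $m\in\mc S$ we define a submodule $J_m\subset V_m$ with zero set $Z_{(m)}$. Put $J_1=0$. For $m=\ell>1$, use Lemma \ref{wheel} with constant lifts to $k[[\epsilon]]$; this gives the vanishing ideal of $Z_{(\ell)}$.

For $m=\ell p^i$ with $i\ge1$, take for $\mc O$ a finite extension of the ring of Witt vectors of $k$. Choose any lift $\tilde q$, and a lift $\tilde t$ such that $\tilde t^\ell\tilde q^r$ is a primitive $p^i$-th root of unity. This is possible because such a root reduces to $1$. Every relation between $\tilde t$ and $\tilde q$ lies in $\Lambda$, so these relations are generated by $p^i(\ell,r)$, and Lemma \ref{wheel} applies.

Let $\mathbf B$ be a set partition of $\{1,\dots,n\}$ whose block sizes form $\mu\in\mc P_n$. Let $V_{\mathbf B}$ be the ring obtained from $V$ by inverting all $x_a-q^cx_b$ with $a,b$ in different blocks and $c\in\bb Z$. Let $\mf a_{\mathbf B}\subset V_{\mathbf B}$ be generated by the ideals $J_{|B|}(x_B)$, where $x_B$ lists the variables of a block $B$ in increasing order. Put
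\[
I_\mu=\{f\in V\mid f\in\mf a_{\mathbf B}\text{ for all }\mathbf B\text{ of type }\mu\}.
\]

\begin{prop}\label{Imu}
The ideal $I_\mu$ is a submodule, and $Z(I_\mu)=Z_\mu$.
\end{prop}
\begin{proof}
The automorphism $\omega$ permutes the ideals $\mf a_{\mathbf B}$. Suppose $i,i+1$ lie in one block. For $g\in V_{\mathbf B}$ we have $T_ig-(s_ig)T_i\in V_{\mathbf B}$, so $T_i$ preserves $\mf a_{\mathbf B}$. If they lie in different blocks, then $T_i\in V_{\mathbf B}+V_{\mathbf B}s_i$ and $s_i\mf a_{s_i\mathbf B}=\mf a_{\mathbf B}$. In both cases $T_iI_\mu\subset\mf a_{\mathbf B}$.

Each component of $\prod_BZ(J_{|B|})$ is stable under scaling the blocks separately, so it lies in none of the removed hypersurfaces. Hence this product is the zero set of $V\cap\mf a_{\mathbf B}$. The union over $\mathbf B$ is $Z_\mu$.
\end{proof}

\section{Characters and Twisted Traces}\label{sec3}

We keep assumption \eqref{res}. The \emph{colour} of $t^aq^c$ is $a\bmod\ell$; it is constant along a strand. Let $\mc W$ be the set of words in $\Gamma$ whose strands have the colours $0,1,\dots,n-1$ in some order. All weights of $V$ lie in $\mc W$, and the weight spaces are finite-dimensional by \eqref{ch}. There is exactly one edge from a given strand of colour $c$ to a given strand of colour $c+1$.

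\subsection{Traces}

\begin{dfn}
A function $\phi:\mc W\to\bb Q$ is a \emph{trace} if
\begin{itemize}
\item[(a)] $\phi$ is invariant under shifts;
\item[(b)] $\phi(s_i\chi)=\phi(\chi)$ whenever $\chi_{i+1}\ne t^{\pm1}\chi_i$;
\item[(c)] $\phi(\cdots\alpha\alpha\beta\cdots)+\phi(\cdots\beta\alpha\alpha\cdots)=2\phi(\cdots\alpha\beta\alpha\cdots)$ whenever $\beta=t^{\pm1}\alpha$.
\end{itemize}
\end{dfn}

\begin{lem}[cf.\ \cite{Gr}]\label{serre}
For any subquotient $M$ of $V$, the function $\chi\mapsto\dim M^\chi$ is a trace.
\end{lem}
\begin{proof}
Use $\Phi$ for (a) and \eqref{int} for (b). For (c) it suffices to treat a simple module of the affine Hecke algebra of $GL_3$ with weights among the three given ones.

Such a module is a quotient of a principal series module. A principal series of $GL_2$ with weights $\alpha\beta,\beta\alpha$ has two one-dimensional factors. By induction in stages, our module is a factor of a three-dimensional module with character $2[\alpha\alpha\beta]+[\alpha\beta\alpha]$ or $2[\beta\alpha\alpha]+[\alpha\beta\alpha]$.

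Both characters satisfy (c), and we claim that these modules are simple. Otherwise Lemma \ref{kato} would give a one-dimensional factor of weight $\alpha\beta\alpha$. On it $T_1=T_2$ by the braid relation. Then \eqref{rel} gives $\beta/\alpha=\alpha/\beta$, contrary to $t^2\ne1$.
\end{proof}

\subsection{Layered words}

Let $h:\Gamma\to\bb Q$ be the homomorphism with $h(q)=-1$ and $h(t)=r/\ell$. Let $\mathbf d=(d^1,\dots,d^m)$ be a decomposition of the multiset of colours $0,\dots,n-1$ into nonempty multisets, and let $d^s_c$ be the multiplicity of $c$ in $d^s$. Choose generic real numbers $a_{s,c}$ with
\[
|a_{s,c}-a_{s,c'}|<r/\ell<a_{s+1,c}-a_{s,c'} .
\]
For every $s$ and every $\gamma\in\Gamma$, of colour $c$ say, put a \emph{block} of $d^s_c$ letters $\gamma$ very close to the point $a_{s,c}+h(\gamma)$. These letters form the $s$-th \emph{layer}. We call the result a \emph{layered word of type $\mathbf d$}. By construction,
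\begin{equation}\label{back}
\text{an edge from layer $s$ to layer $s'$ is backward if and only if $s'<s$.}
\end{equation}

\begin{prop}\label{detect}
The value of a trace on a layered word depends only on its type. A trace which vanishes on all layered words is zero.
\end{prop}
\begin{proof}
A segment is a sequence of colours $c,c+1,\dots,c+l-1$. Let $\mc M$ be the set of multisets of segments whose entries together are $0,\dots,n-1$ modulo $\ell$.

First we show that the space of traces has dimension at most $|\mc M|$. Let $\mf n$ be the Lie algebra over $\bb Q$ spanned by the matrix units $E_{\gamma,t^l\gamma}$ $(\gamma\in\Gamma,\ l\ge1)$. Let $\sigma$ be its automorphism multiplying both indices by $q^{-1}$. The $\sigma$-orbits of matrix units correspond to segments.

By Serre's theorem, $U(\mf n)$ is presented by the generators $E_\gamma=E_{\gamma,t\gamma}$ and the relations corresponding to (b) and (c). So a trace is a linear form on the span of the products $E_{\chi_1}\cdots E_{\chi_n}$ $(\chi\in\mc W)$, and (a) says that $\phi(fg)=\phi(g\sigma(f))$. Matrix units commute modulo shorter products. Therefore, up to values on shorter products, the value of $\phi$ on a product of matrix units depends only on the multiset of their $\sigma$-orbits. This gives the bound.

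Secondly we construct traces. For $\mathbf m\in\mc M$, consider the colour-preserving bijections from the entries of $\mathbf m$ to the strands of $\chi$. Let $\phi_{\mathbf m}(\chi)$ count those for which the edge from each entry to the next entry of its segment is backward.

Properties (a) and (b) are clear. For (c), name the two letters $\alpha_1,\alpha_2$. The arrangements
\[
\alpha_1\alpha_2\beta,\qquad \beta\alpha_1\alpha_2,\qquad \alpha_1\beta\alpha_2,\qquad \alpha_2\beta\alpha_1
\]
differ only in the directions of the two edges joining $\beta$ with $\alpha_1,\alpha_2$. These edges share a source or a target, so a bijection tests at most one of them. Each bijection thus contributes as much to the first two arrangements as to the last two.

Thirdly, let $\mathbf d(\mathbf m)$ be the type in which $d^s$ consists of the $s$-th entries from the ends of the segments. It determines $\mathbf m$. Put $\|\mathbf m\|=\sum_s s|d^s|$, and let $\chi$ be layered of type $\mathbf d(\mathbf m)$. By \eqref{back}, $\phi_{\mathbf m}(\chi)>0$. A bijection counted by $\phi_{\mathbf m'}(\chi)$ puts each $s$-th entry from the end in a layer $\ge s$. So $\phi_{\mathbf m'}(\chi)\ne0$ implies $\|\mathbf m'\|<\|\mathbf m\|$ or $\mathbf m'=\mathbf m$.

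By this triangularity, the $\phi_{\mathbf m}$ form a basis of the traces and remain independent on layered words. By \eqref{back}, their values there depend only on the type.
\end{proof}

\section{Fibres at Roots of Unity}\label{sec4}

In this section $q$ has finite order $N$. Put $\theta=t^N$ and let $e\le\infty$ be its order. Let $o\le\infty$ be minimal with $1+t+\dots+t^{o-1}=0$. If $t\ne1$, then $o$ is the order of $t$.

The commutant of the operators $x_j,T_i,\omega$ in $\End(V^+)$ is the ring $\Sigma=k[x_1^N,\dots,x_n^N]^{\mf S_n}$. Over it $V^+$ is free of rank $N^nn!$. For a multiset $u$ of $n$ elements of $k$, put
\[
F(\xi)=\prod_i(\xi-x_i^N),\qquad F_u(\xi)=\prod_i(\xi-u_i).
\]
Let $\mf m_u\subset\Sigma$ be generated by the coefficients of $F-F_u$. The \emph{fibre} at $u$ is $V(u)=V^+/\mf m_uV^+$.

If $0\notin u$, then $V(u)=V/\mf m_uV$ is an $\mc H_n$-module. Any subquotient $M$ of it is the sum of its generalized $x$-eigenspaces $M_z$, where $\{z_1^N,\dots,z_n^N\}=u$.

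\subsection{Two reductions}

\begin{lem}[cf.\ Lusztig \cite{Lus}]\label{fact}
Let $0\notin u=u'\sqcup u''$, and suppose no coset of $\langle\theta\rangle$ meets both $u'$ and $u''$. Then
\[
V(u)=\bigoplus_{B\subset\{1,\dots,n\},\ |B|=|u'|}V(u')\otimes V(u''),
\]
where $x_B$ acts on the first factor and $x_{B^c}$ on the second. If $A(u)$ denotes the image of DAHA in $\End V(u)$, then $A(u)$ is the full matrix algebra over $A(u')\otimes A(u'')$.
\end{lem}
\begin{proof}
The decomposition holds because $F_{u'}$ and $F_{u''}$ are coprime. Its projections are polynomials in $x$.

If $i,i+1$ are on the same side of $B$, then $T_i$ acts on that summand as a generator of one of the two smaller algebras. Otherwise $s_i$ identifies the summands $B$ and $s_iB$. Both $x_i-x_{i+1}$ and $tx_i-x_{i+1}$ are invertible on them, so by \eqref{T} each of $T_i,s_i$ can be expressed there through the other. Thus all matrix units lie in $A(u)$. Finally, $\omega$ maps each summand to another by $\omega\otimes1$ or $1\otimes\omega$, according as $1\in B$ or not.
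\end{proof}

The proof also works over any extension of $k$ which contains the $N$-th roots of the $u_i$.

\begin{lem}\label{free}
If $0\notin u$ and $u$ contains no complete coset of $\langle\theta\rangle$, then $V(u)$ is simple.
\end{lem}
\begin{proof}
The hypothesis implies $t\ne1$. Let $M$ be a submodule. Shifts preserve $\dim M_z$. If $z_{i+1}\ne tz_i$, then $\dim M_{s_iz}\le\dim M_z$. Indeed, for $z_i\ne z_{i+1}$ and $f\in M_{s_iz}$, the $z$-component of $T_if$ is a unit times $s_if$.

Choose an integer function $\hgt$ on the elements of $u$ with $\hgt(\theta c)>\hgt(c)$ whenever both are defined. Any two words over $u$ are joined by a motion. Add $LN\hgt(z_j^N)$ to the displacement of the $j$-th strand, where $L$ is a large integer. The final word is unchanged, and now no $\gamma$ overtakes $t\gamma$. Hence $\dim M_z$ is independent of $z$.

Take a word $z$ in which letters with equal $N$-th powers are equal and adjacent. Then $V(u)_z$ has the dimension of the Kato module, so $M_z$ is $0$ or $V(u)_z$.
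\end{proof}

\subsection{The lowering operator}

Following \cite{BF1,Kn}, put $\Psi=\Phi^{-1}(Y_n-1)$. Since $tT_i^{-1}f\equiv s_if\pmod{x_i}$, we have $Y_nf\equiv f\pmod{x_n}$ for $f\in V^+$. So $\Psi$ preserves $V^+$ and has degree $-1$. It satisfies
\begin{equation}\label{Psi}
\begin{aligned}
\Psi T_i&=T_{i+1}\Psi\qquad(i\le n-2),\\
\Psi\Phi&=qt^{1-n}\,T_1\cdots T_{n-1}(1+\Phi\Psi)T_{n-1}\cdots T_1-1,\\
\Psi T_{n-1}\Phi&=t\,\Phi T_1^{-1}\Psi+1-t .
\end{aligned}
\end{equation}
The second line restates $\Psi\Phi=qY_1-1$. The third, which is absent for $n=1$, follows from \eqref{rel}, \eqref{aff} and $Y_nT_{n-1}=(T_{n-1}-t+1)Y_{n-1}$.

Let $\mc A\subset\End_\Sigma(V^+)$ be the graded algebra generated by the $T_i$, $\Phi$ and $\Psi$. It is the image of the cyclotomic DAHA of level one \cite{BEF}. It contains $Y_n=1+\Phi\Psi$ and $\omega=t^{1-n}Y_nT_{n-1}\cdots T_1$. As $\omega$ has finite order, $\mc A$ contains $\omega^{-1}$ and all $x_j$. Hence its commutant is $\Sigma$, and its image in $\End V(u)$ is $A(u)$ if $0\notin u$. For any $u$, let $\Irr(u)$ be the set of isomorphism classes of composition factors of the $\mc A$-module $V(u)$.

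For $e<\infty$, let $\reg(m)$ be the number of $o$-regular partitions of $em$ with empty $e$-core. Removing $o$ equal rows does not change the $e$-core, so
\begin{equation}\label{reg}
\sum_{m\ge0}\reg(m)s^m=\prod_{j\ge1}\frac{1-s^{jo/e}}{(1-s^j)^e}.
\end{equation}
The numerator is $1$ if $o=\infty$.

We recall from \cite{Mat} that the simple $H_n$-modules $D^\lambda$ are indexed by the $o$-regular partitions of $n$. Every joint eigenvalue of the multiplicative Jucys--Murphy elements on $D^\lambda$ is a permutation of the numbers $t^{j-i}$, $(i,j)\in\lambda$.

\begin{lem}\label{upper}
Let $n=em$ and $0=\{0,\dots,0\}$. Then $V(0)$ has a unique maximal submodule. Taking components of lowest degree gives an injection from $\Irr(0)$ to the set of $D^\lambda$ with $\lambda$ of empty $e$-core. In particular $|\Irr(0)|\le\reg(m)$.
\end{lem}
\begin{proof}
The radical of a finite-dimensional graded algebra is graded, so the head and the composition factors of $V(0)$ are graded. The head is simple because the one-dimensional space $V(0)_0$ generates $V(0)$.

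By \eqref{Psi}, we have $\Psi H_n\Phi\subset H_n+H_n\Phi H_n\Psi H_n$. So $\mc A$ is spanned by monomials in which every $\Psi$ is to the right of every $\Phi$. Let $L$ be a composition factor and $L_0$ its lowest component. Each $H_n$-submodule of $L_0$ is then the part in that degree of the $\mc A$-module it generates. Hence $L_0\cong D^\lambda$ for some $\lambda$. The $\mc A$-module induced from the $\langle H_n,\Psi\rangle$-module $L_0$ has a unique graded simple quotient, so $\lambda$ determines $L$.

On $L_0$ we have $Y_n=1$ and $Y_i=t^{-1}T_iY_{i+1}T_i$, so the $Y_i$ act as Jucys--Murphy elements. By Lemma \ref{basis}, a joint eigenvalue of the $Y_i^N$ contains each element of $\langle\theta\rangle$ exactly $m$ times. Thus $\lambda$ has $m$ boxes of each residue modulo $e$, and its $e$-core is empty.
\end{proof}

\subsection{Dehomogenization}

For $c\in k$, let $\mc L_c$ be the linear automorphism of $k[\xi]$ with
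\[
\mc L_c(\xi^j)=(\xi-c)(\xi-c\theta^{-1})\cdots(\xi-c\theta^{1-j}).
\]
For generic parameters, the operator $\kappa_a$ below is, up to conventions, the map of \cite[\S5]{Kn} which sends Macdonald polynomials to the interpolation polynomials of Knop and Sahi \cite{Kn,Sa}. See also \cite{BF2}. We need it at roots of unity, so we construct it directly.

\begin{prop}\label{move}
For $a\in k$ and $c=a^N$, there is $\kappa_a\in GL(V^+)$ which normalizes $\mc A$ and maps $\mf m_uV^+$ onto $\mf m_{u'}V^+$ whenever $F_{u'}=\mc L_cF_u$. Thus $V(u')$ is the twist of $V(u)$ by an automorphism of $\mc A$.
\end{prop}
\begin{proof}
The operator $\Phi_a=\Phi-a\omega=(x_n-a)\omega$ is invertible on $k(x)$. It satisfies \eqref{aff}, since $\Phi_a^2=(x_n-a)(x_{n-1}-a)\omega^2$. By Lemma \ref{basis} there is a linear map $\kappa_a:V\to k(x)$ with
\[
\kappa_a1=1,\qquad \kappa_aT_i=T_i\kappa_a,\qquad \kappa_a\Phi=\Phi_a\kappa_a .
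\]
By \eqref{gen} it preserves $V^+$ and changes a homogeneous polynomial only by terms of lower degree. So it is invertible on $V^+$.

Next we show that $\kappa_a$ commutes with $\Psi$. We have $\Psi Y_n=qY_1\Psi$ and $\Psi Y_{n-1}=Y_n\Psi$. Substituting $\omega=t^{1-n}Y_nT_{n-1}\cdots T_1$ gives
\[
\Psi\omega=qt^{1-n}\,T_1\cdots T_{n-1}\,\omega\Psi\,T_{n-1}\cdots T_1,\qquad \Psi T_{n-1}\omega=t\,\omega T_1^{-1}\Psi .
\]
Hence \eqref{Psi} remains true with $\Phi_a$ in place of $\Phi$. So both $\Psi$ and $\kappa_a^{-1}\Psi\kappa_a$ satisfy \eqref{Psi} and kill $1$. By \eqref{gen} and induction on the degree, they are equal.

Conjugation by $\kappa_a$ therefore maps each finite-dimensional space $\mc A_{\le d}$ injectively into itself. It follows that $\kappa_a$ normalizes $\mc A$, and also its commutant $\Sigma$. Applying $\kappa_af\kappa_a^{-1}$ to $1$, we see that it is multiplication by $\kappa_a(f)$ for $f\in\Sigma$.

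It remains to prove $\kappa_aF=\mc L_c^{-1}F$, where $\kappa_a$ acts on the coefficients. We use induction on $n$, starting from $n=0$; primes refer to $n-1$ variables. Let $\rho_a$ be the substitution $x_n=a$. It commutes with $H_{n-1}$, and \eqref{T} gives
\[
\rho_a\Phi_a=0,\qquad \rho_aT_{n-1}\Phi_a=t\,\Phi'_{a/t}\,\rho_a .
\]
By \eqref{gen} we get $\rho_a\kappa_a=\kappa'_{a/t}\rho_0$. Since $\mc L_c(\xi f)=(\xi-c)\mc L_{c/\theta}f$, it follows that
\[
\rho_a\kappa_aF=\xi\,\mc L_{c/\theta}^{-1}F'=\mc L_c^{-1}\bigl((\xi-c)F'\bigr)=\rho_a\mc L_c^{-1}F .
\]
So the coefficients of $\kappa_aF-\mc L_c^{-1}F$ are symmetric polynomials in the $x_i^N$ divisible by $\prod_i(x_i^N-c)$. Their top terms cancel, so they have degree less than $n$ in the $x_i^N$. Hence they vanish.
\end{proof}

\section{Main Theorems}
\subsection{Statements}

\begin{thm}\label{A}
Suppose that $q$ is not a root of unity.
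\begin{itemize}
\item[(1)] If there is no relation $t^aq^c=1$ with $a,c\ge1$, then $V$ is simple.
\item[(2)] Otherwise \eqref{res} holds, and
\[
U\longmapsto I(U)=\bigcap_{\mu\in U}I_\mu
\]
is an anti-isomorphism from the lattice of upper sets of $\mc P_n$ onto the lattice of all submodules of $V$. Its inverse is $I\mapsto\{\mu\mid Z_\mu\subset Z(I)\}$. The module $V$ has length $|\mc P_n|$, and its composition factors are pairwise non-isomorphic.
\end{itemize}
\end{thm}

For $\mu=(\ell^m,1^{n-m\ell})$ the ideal $I_\mu$ is radical, so it is Kasatani's ideal of the $m$-wheel condition. Comparing lengths, we obtain the following.

\begin{cor}
Assume \eqref{res} with $2\le\ell\le n$. Kasatani's chain is a composition series if and only if $p=0$ or $p\ell>n$.
\end{cor}

\begin{exa}
Let $n=10$ and $\ell=3$. For $p=0$ the length is $4$. For $p=2$ it is $6$, and $V$ is not uniserial:
\[
(1^{10})<(3,1^7)<(3^2,1^4)<\left\{\begin{matrix}(3^3,1)\\(6,1^4)\end{matrix}\right\}<(6,3,1).
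\]
\end{exa}

\begin{thm}\label{B}
Suppose that $q$ has finite order, and keep the notation of \S\ref{sec4}. For a multiset $u$ of $n$ elements of $k^\times$, write
\[
F_u(\xi)=G(\xi)\prod_{i=1}^s(\xi^e-b_i)^{m_i},
\]
where the $b_i$ are distinct and $G$ has no factor of the form $\xi^e-b$. If $e=\infty$, put $s=0$.
\begin{itemize}
\item[(1)] The set of isomorphism classes of simple subquotients of $V$ is the disjoint union of the sets $\Irr(u)$. Each class occurs in $V$ infinitely often.
\item[(2)] Every $V(u)$ has a unique maximal submodule. It is simple if $s=0$.
\item[(3)] The set $\Irr(u)$ is in bijection with the tuples $(\lambda^1,\dots,\lambda^s)$ in which $\lambda^i$ is an $o$-regular partition of $em_i$ with empty $e$-core. Thus $|\Irr(u)|=\prod_i\reg(m_i)$, with $\reg$ given by \eqref{reg}.
\end{itemize}
\end{thm}

\subsection{Proof of Main Theorems}
\subsubsection{Key Lemmas}

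For the first two lemmas assume \eqref{res}. A composition $\nu$ of $n$ cuts $0,1,\dots,n-1$ into consecutive intervals of lengths $\nu_1,\nu_2,\dots$. Their colours form a type $\mathbf d(\nu)$.

\begin{lem}\label{K1}
Let $\chi$ be layered of type $\mathbf d$. If $\mathbf d=\mathbf d(\nu)$ for some $\nu$, then $V^\chi$ is the Kato module of the blocks of $\chi$. Otherwise $V^\chi=0$.
\end{lem}
\begin{proof}
By \eqref{ch} and \eqref{back}, $\dim V^\chi$ counts the colour-preserving bijections from $0,\dots,n-1$ to the strands along which the layer weakly increases. There are $\prod d^s_c!$ of them in the first case and none otherwise. Now apply Lemma \ref{kato}.
\end{proof}

Hence, for a submodule $I$ and $\chi$ of type $\mathbf d(\nu)$, the space $I^\chi$ is either $0$ or $V^\chi$. By Lemma \ref{serre} and Proposition \ref{detect}, the alternative depends only on $\nu$. In the second case we say that $I$ \emph{contains} $\nu$.

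\begin{lem}\label{K2}
Let $\nu'$ be obtained from $\nu$ by splitting a part $a+a'$ into $(a,a')$. If $I$ contains $\nu$, then it contains $\nu'$. The converse holds if
\begin{equation}\label{carry}
\fl{(a+a')/\ell}=\fl{a/\ell}+\fl{a'/\ell}\qquad\text{and}\qquad\binom{\fl{(a+a')/\ell}}{\fl{a/\ell}}\ne0\ \text{ in }k .
\end{equation}
\end{lem}
\begin{proof}
Let $\chi$ be layered of type $\mathbf d(\nu)$. Divide the strands of the layer in question into sets $A$ and $A'$, having the colours of the first $a$ and the last $a'$ numbers of its interval. We take $A'$ at the right end of each block.

Move $A'$ and all higher layers together far to the right. This gives a layered word $\chi'$ of type $\mathbf d(\nu')$, and no letter overtakes an equal one. Multiplying the operators $\varphi_i$ and $\Phi^{\pm1}$ along this motion and along its reverse, we obtain elements of $\mc H_n$ which give maps
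\[
\Theta:V^\chi\to V^{\chi'},\qquad\Theta':V^{\chi'}\to V^\chi .
\]
It suffices to show that $\Theta\ne0$, and that $\Theta'\Theta\ne0$ under \eqref{carry}.

Choose $\pi$ of weight $\chi$ which lists the moving strands last, and $v\in V^\chi$ equal to $v_\pi$ modulo shorter basis vectors. Each transposition $s_i$ of the motion increases $l(\pi)$ by one. Modulo shorter vectors, $\varphi_i$ then sends $v_\pi$ to $v_{s_i\pi}$ times the difference of the two letters, which is nonzero. So $\Theta v\ne0$.

The edges reversed by the motion are exactly those from $A'$ to $A$. Write $c(j)$ for the colour of a strand $j$, and put
\[
E=\prod_{\substack{j\in A,\ i\in A'\\ c(j)=c(i)+1}}(\eta_j-\eta_i),\qquad
\Delta=\prod_{\substack{j\in A,\ i\in A'\\ c(j)=c(i)}}(\eta_j-\eta_i).
\]
By \eqref{int}, $\Theta'\Theta$ acts on $V^\chi$ as a unit times $E$. We must show that $E$ is nonzero in the coinvariant algebra.

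Renumber the colours so that the interval begins at $0$. Then $i\in A'$ contributes $\delta_{c(i)+1,0}-\delta_{c(i)+1,a}$ to $\deg E-\deg\Delta$, with indices modulo $\ell$. The total is $\fl{(a+a')/\ell}-\fl{a/\ell}-\fl{a'/\ell}=0$. Let $W$ be the group of colour-preserving permutations of the layer, and $W'$ the stabilizer of $A$. Then
\[
C=\sum_{w\in W/W'}w(E/\Delta)
\]
is an integral polynomial of degree zero, that is, an integer.

To compute $C$, number the strands of the layer $0,\dots,a+a'-1$ compatibly with their colours, and substitute $\eta_j=\fl{j/\ell}$. The strands fall into complete groups of $\ell$ with a common value, and one incomplete group. A term vanishes unless $wA$ is a union of complete groups and an initial part of the incomplete one. In that case the factors of $wE$ and $w\Delta$ cancel, and the term is $1$. So $C$ is the binomial coefficient in \eqref{carry}.

Finally, let $\partial_W$ and $\partial_{W'}$ be the longest Demazure operators, and choose a polynomial $g$ with $\partial_{W'}g=1$. Then $\partial_W(gE)=\pm C\ne0$ in $k$. Since $\partial_W$ is linear over the $W$-invariants, $E$ is not in the ideal generated by the invariants of positive degree.
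\end{proof}

The third lemma concerns roots of unity. For $e<\infty$, let $m\delta$ be the multiset containing each element of $\langle\theta\rangle$ exactly $m$ times.

\begin{lem}\label{K3}
If $q$ and $t$ are roots of unity, then $|\Irr(m\delta)|\ge\reg(m)$.
\end{lem}
\begin{proof}
Suppose first that $t=1$. Then $\mc H_n$ acts through $k[x^{\pm1}]\rtimes(\langle q\rangle\wr\mf S_n)$, and this group is transitive on the words over $m\delta$. So the composition factors correspond to those of the $\mf S_n$-module $V(m\delta)_{(1,\dots,1)}$. This is the coinvariant algebra, a flat degeneration of the regular representation. Hence all simple $k\mf S_n$-modules occur.

Now let $t\ne1$. Let $C_m$ be the $\bb Q$-span of the functions $z\mapsto\dim L_z$ on $\Gamma^{em}$, for $L\in\Irr(m\delta)$. We show that $\dim C_m\ge\reg(m)$.

\emph{Step 1: $C_mC_{m'}\subset C_{m+m'}$ for the shuffle product $(\phi\psi)(z)=\sum_B\phi(z_B)\psi(z_{B^c})$.}

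Form the fibre at $m\delta\sqcup(1+\epsilon)^Nm'\delta$ over $k[[\epsilon]]$. It is free, and it reduces to $V((m+m')\delta)$. Rescaling all variables commutes with $T_i$ and $\omega$. So by Lemma \ref{fact}, any $L\in\Irr(m\delta)$ and $L'\in\Irr(m'\delta)$ give a subquotient $\bigoplus_BL\otimes L'$ over $k((\epsilon))$. Intersect the two submodules defining it with the lattice, and reduce modulo $\epsilon$. The resulting subquotient has the product character.

\emph{Step 2: for $n=ej$, we have $w_R\in C_j$ for infinitely many $R$.}

The lattice $\Lambda$ has a basis of the form $(e,r),(0,N)$. Take $R=jr+iN>0$ with $i$ prime to $j$, so that $(n,R)$ is primitive in $\Lambda$. Then Lemma \ref{wheel} applies to $\tilde q=q(1+\epsilon)^n$ and $\tilde t=t(1+\epsilon)^{-R}$.

Let $M$ be the quotient of $V/J$ by $(x_1\cdots x_n)^N-b$, where $b$ is the product of the elements of $j\delta$. For $z$ over $j\delta$, the algebra $M_z$ is free over the local factor of $Q$. Its rank is the multiplicity of $1$ as a root of $\xi^{nN}-1$, which does not depend on $z$. So the summand of $M$ lying over $j\delta$ has character a nonzero multiple of $w_R$. It is a quotient of $V$ killed by a power of $\mf m_{j\delta}$, so its composition factors lie in $\Irr(j\delta)$.

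\emph{Step 3: independence.}

Let $X$ be a Lie series over $\bb Q$ in noncommuting variables $X_\gamma$ $(\gamma\in\Gamma)$, invariant under $X_\gamma\mapsto X_{q\gamma}$. Write $g=\exp X=\sum_zg_zX_{z_1}X_{z_2}\cdots$, and put $\hat\phi(X)=\sum_z\phi(z)g_z$. Since $g$ is group-like, $\phi\mapsto\hat\phi$ turns shuffle products into products.

Substitute for $X_\gamma$ the $\Gamma\times\Gamma$ matrix $\epsilon E_{\gamma,t\gamma}$. The image of $X$ commutes with $\langle q\rangle$, so it induces a matrix $\bar X$ indexed by $\Gamma/\langle q\rangle=\bb Z/e$.

A wheel counted by $w_R(z)$ is a splitting of $z_1\cdots z_n$ into subwords $z^{(0)},\dots,z^{(R-1)}$ such that the concatenation of the words $q^{-i}z^{(i)}$ is a string $\gamma,t\gamma,\dots,t^{n-1}\gamma$. As $g$ is group-like and invariant, $\hat w_R(X)$ is the sum of the coefficients of these strings in $g^R$. That is,
\[
\hat w_R(X)=N\,[\epsilon^{ej}]\tr\exp(R\bar X).
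\]
This is a polynomial in $R$. By Step 2, all the functions $f_{i,j}(X)=[\epsilon^{ej}]\tr\bar X^i$ lie in the image of $C_j$.

On each coset of $\langle t\rangle$, the matrices $\epsilon E_{\gamma,t\gamma}$ generate the positive part of the loop algebra of $\mf{sl}_o$. It is spanned by the traceless matrices $\sum_\gamma a_\gamma\epsilon^lE_{\gamma,t^l\gamma}$ with $l\ge1$. Averaging over $\langle q\rangle$, we see that $\bar X$ can be any matrix
\[
\sum_{l\ge1}\sum_{c\in\bb Z/e}a_{c,l}\,\epsilon^lE_{c,c+l}
\]
whose trace has no term $\epsilon^l$ with $o\mid l$.

Take matrices of companion form, with $\epsilon$ on the superdiagonal and all other entries in the last row. The non-leading coefficients of their characteristic polynomials are arbitrary elements of $\epsilon^e\bb Q[[\epsilon^e]]$, subject only to the condition on the trace. By Newton's identities, the same holds for $\tr\bar X,\dots,\tr\bar X^e$.

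Therefore the $f_{i,j}$ with $1\le i\le e$ and $j\ge1$, excluding $f_{1,j}$ for $o\mid ej$, are algebraically independent. Give $f_{i,j}$ degree $j$. By Step 1 their monomials of degree $m$ lie in the image of $C_m$, and by \eqref{reg} there are $\reg(m)$ of them.
\end{proof}

\subsubsection{Proof of Theorem \ref{A}}

Part (1) is Proposition \ref{simple}. In case (2), $\Lambda$ has rank one because $q$ has infinite order, so \eqref{res} holds.

First, a submodule is determined by the compositions it contains. Indeed, suppose $I$ and $I'$ contain the same ones. By Lemma \ref{K1}, the modules $(I+I')/I$ and $(I+I')/I'$ have no layered weight. By Lemma \ref{serre} and Proposition \ref{detect}, they are zero.

Expand each positive integer greedily as a sum of elements of $\mc S$. By Lucas' theorem, \eqref{carry} holds whenever the expansion of $a+a'$ is the union of the expansions of $a$ and $a'$. By Lemma \ref{K2}, whether $I$ contains $\nu$ is therefore unaffected when a part is replaced by its expansion. It is also unaffected when two adjacent distinct parts in $\mc S$ are exchanged, since they can be merged and split again in the other order.

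So $I$ is determined by the set of $\mu\in\mc P_n$ which it contains, and by Lemma \ref{K2} this is a lower set. The number of submodules is thus at most the number of lower sets of $\mc P_n$, which equals the number of upper sets.

Secondly, $Z(I(U))=\bigcup_{\mu\in U}Z_\mu$ by Proposition \ref{Imu}. As $k^\times/\Gamma$ is infinite, $Z_\mu$ has a point at which the parts of $\mu$ occupy distinct cosets of $\Gamma$. A wheel lies in a single coset, so this point belongs to $Z_{\mu'}$ only if $\mu'\le\mu$. For an upper set $U$, it follows that
\[
Z_\mu\subset Z(I(U))\iff\mu\in U .
\]
Hence $U\mapsto I(U)$ is injective, and by the count above it is bijective. Both this map and its inverse reverse inclusions. A maximal chain of upper sets has length $|\mc P_n|$.

Finally, each composition factor has a layered weight $\chi$. As $V^\chi$ is a Kato module, no other factor in the same composition series has this weight. So the factors are pairwise non-isomorphic. \qed

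\subsubsection{Proof of Theorem \ref{B}}

Let $L=I/I'$ be a simple subquotient. It is finitely generated over $k[x^{\pm N}]^{\mf S_n}$, which acts by endomorphisms. By Nakayama's lemma, $L$ is killed by a unique $\mf m_u$ with $0\notin u$. By the Artin--Rees lemma, $I\cap\mf m_u^jV\subset I'$ for large $j$, so $L$ is a subquotient of $V/\mf m_u^jV$. Each $\mf m_u^iV/\mf m_u^{i+1}V$ is a nonzero direct sum of copies of $V(u)$. This proves (1).

If $s=0$, parts (2) and (3) are Lemma \ref{free}. So let $e<\infty$. The definition of $\mc L_c$ gives
\begin{equation}\label{Le}
\mc L_c(\xi^ef)=(\xi^e-c^e)\,\mc L_cf .
\end{equation}
In particular $\mc L_c(\xi^{em})=(\xi^e-c^e)^m$. By Proposition \ref{move}, every fibre with $F_u=(\xi^e-b)^m$ is a twist of $V(0)$, and this includes $V(m\delta)$. By Lemma \ref{K3}, the injection of Lemma \ref{upper} is a bijection. This proves (2) and (3) for such fibres.

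For general $u$, Proposition \ref{move} and \eqref{Le} allow us to replace $F_u$ by
\[
\mc L_cF_u=\mc L_cG\cdot\prod_i(\xi^e-c^e-b_i)^{m_i}
\]
for any $c\in k$. By \eqref{Le} and the bijectivity of $\mc L_c$, the polynomial $\mc L_cG$ again has no factor $\xi^e-b$. For all but finitely many $c$ we have $(\mc L_cF_u)(0)\ne0$, since this holds at $c=0$.

We claim that $\mc L_cG$ is prime to $\xi^e-c^e-b_i$ for all but finitely many $c$. Let $G_i\ne0$ be the remainder of $G$ modulo $\xi^e-b_i$. By \eqref{Le},
\[
\mc L_cG\equiv\mc L_cG_i\pmod{\xi^e-c^e-b_i},
\]
and $\mc L_cG_i\in k[c][\xi]$ is nonzero of degree less than $e$ in $\xi$. Since $b_i\ne0$ and $p\nmid e$, the polynomial $c^e+b_i$ has simple roots. By Eisenstein's criterion, $\xi^e-c^e-b_i$ is irreducible over $k(c)$. Its resultant with $\mc L_cG$ is therefore a nonzero polynomial in $c$, as claimed.

For such a $c$, Lemma \ref{fact} separates the $s+1$ factors of $\mc L_cF_u$. The fibre of $\mc L_cG$ is simple by Lemma \ref{free}, and the other $s$ fibres were treated above. Over an algebraically closed field, the composition factors of an outer tensor product are the tensor products of composition factors, and its head is the tensor product of the heads. This proves (2) and (3). \qed

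\subsubsection{Two Remarks}

\begin{rem}[Relation to prior results]
The poset $\mc P_n$ is a form of the poset of carry patterns. That poset governs the submodules of symmetric powers for the general linear group, by Doty \cite{Do}, and for its quantum analogue, by Thams \cite{Th}. So Theorem \ref{A} agrees with what Enomoto's comparison with the $v$-Schur algebra would predict if it were available in characteristic $p$.

The pictures of moving strands, and the use of layered words in place of the idempotents of the Schur algebra, are modelled on Webster's weighted Hecke and KLR algebras \cite{We1,We2}. Lemma \ref{upper} is the baby Verma module argument of Gordon \cite{Go}. None of the results of these five papers is used in our proofs.
\end{rem}

\begin{rem}[What is not determined]\label{open}
Theorem \ref{B} does not give the multiplicities $[V(u):L]$ inside a single fibre, nor the submodule lattice of that fibre. For $t=1$ and $u=\{1,\dots,1\}$, the proof of Lemma \ref{K3} shows that these multiplicities are the dimensions of the indecomposable projective $k\mf S_n$-modules. A formula valid for all parameters would thus solve an open problem in the modular representation theory of symmetric groups.
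\end{rem}

\end{document}
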